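\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\mathrm d}
\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\ms}{\mathscr}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\cc}{{^\circ}}
\newcommand{\vep}{\varepsilon}
\newcommand{\hK}{\widehat K}

\title{\bf Stochastic one-$\boldsymbol\delta$ motions of the two-dimensional
delta-Bose gas: a short proof by Tanaka's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

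\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Y.-T. Chen's theorem on the distributions, the
recurrence and the SDEs of the stochastic one-$\delta$ motions, including its
three detailed versions. The SDE comes first, from a cutoff at the origin that
needs no knowledge of transition densities. A Tanaka formula for the reciprocal
of the ground state then gives one identity from which the explicit
distributions follow. Harris recurrence is reduced to the Chung--Fuchs theorem.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns the diffusions associated with the formal Hamiltonian
\begin{equation}\label{H}
-\frac12\sum_{j=1}^N\Delta_{z^j}-\Lambda\,\delta(z^{i'}-z^i),
\qquad z^1,\dots,z^N\in\C,
\end{equation}
in which one pair $\bi=(i',i)$, $1\le i<i'\le N$, of planar particles has a
contact interaction. Planar Brownian motion misses points, so the classical
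Feynman--Kac formula does not see the potential in \eqref{H}. One uses instead a
diffusion whose drift is singular enough to make the two particles meet. These
diffusions are the stochastic one-$\delta$ motions of Chen \cite{C1}, who builds
on them in \cite{C2,C3} to treat the full many-body delta-Bose gas. Our purpose
is to simplify the proof of the main theorem of \cite{C1}.

\subsection{Earlier work on planar point interactions}
The operator for the relative coordinate in \eqref{H} was solved in \cite{AGHH}.
Its ground state is a Macdonald function $K_0$, and the general passage from
ground states to diffusions is studied in \cite{AHS}. In the present case, the
radial diffusion is due to Donati-Martin and Yor \cite{DY}, who chose it to have
a gamma subordinator as its inverse local time. Chen \cite{CBES} added the
angular part by Erickson's theorem \cite{Er} and computed the one-dimensional
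marginals.

The only proof of the whole of Theorem~\ref{main} below that we know is the one
in \cite{C1}. It starts from those marginals. To reach the SDE, it proves sharp
negative moment bounds, small-ball and H\"older estimates, and a forward
Kolmogorov equation obtained by differentiating across the zeros of the process.

The closest method to ours is that of Clark and Mian \cite{CM}. For a related
time-inhomogeneous diffusion, they prove an SDE, construct the local time at the
origin, and use a submartingale whose increasing part grows only there. Mian
\cite{M1} places this construction in an axiomatic framework. In \cite{M2}, he
obtains such a submartingale for the diffusion studied here and deduces the law
of the hitting time of the origin, taking Chen's density and SDE as inputs. Up
to a constant factor, his submartingale is the case $F=h$, $g=1$ of the process
in our proof of Proposition~\ref{master}.

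\subsection{The stochastic relative motion and the one-$\delta$ motions}
Fix $\beta>0$ and put $\kappa=\sqrt{2\beta}$ and $\hK_1(r)=rK_1(r)$. We identify
$\C$ with $\R^2$. For $z\ne0$, set
\begin{equation}\label{hvb}
h(z)=K_0(\kappa|z|),\qquad v(z)=\frac1{h(z)},\qquad
b(z)=\nabla\log h(z)=-\frac{\hK_1(\kappa|z|)}{K_0(\kappa|z|)}\,\frac1{\bar z},
\end{equation}
and $\ms Af=\frac12\Delta f+b\cdot\nabla f$. At $z=0$, we give $v$, $\nabla v$,
$b$ and $\ms Af$ the value zero. Then $v$ is continuous.

The {\bf stochastic relative motion} $\{Z_t\}$, with laws $\P_z$, is defined as
follows \cite[Section~1.2]{C1}. Its modulus is the diffusion of \cite{DY}, which
has generator
$\frac12\partial_r^2+\bigl(\frac1{2r}-\kappa\frac{K_1}{K_0}(\kappa r)\bigr)\partial_r$
and is instantaneously reflecting at $0$. Before $T_0=\inf\{t\ge0;Z_t=0\}$, its
argument is an independent Brownian motion run with the clock
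$\int_0^t\d s/|Z_s|^2$. Erickson's theorem extends this skew product to a
diffusion on $\C$. Write
\[
M^f_t=f(Z_t)-f(Z_0)-\int_0^t\ms Af(Z_s)\,\d s .
\]
We use only the following parts of the definition.
\begin{itemize}
\item[(D1)] $\{Z_t\}$ is a strong Markov process with continuous paths and
infinite lifetime.
\item[(D2)] If $z\neq0$ and $f\in C^2(\C)$ is constant near $0$ and near
$\infty$, then $\{M^f_{t\wedge T_0}\}$ is a $\P_z$-martingale.
\item[(D3)] $\int_0^\infty\one_{\{Z_s=0\}}\d s=0$ almost surely under every
$\P_z$.
\end{itemize}
Here (D2) is It\^o's formula for the skew product, whose generator is $\ms A$ in
polar coordinates, and (D3) is the instantaneous reflection. The Markovian local
time $\{L_t\}$ at $0$ is normalized by
\begin{equation}\label{norm}
\E_0\int_0^\infty\e^{-qt}\,\d L_t=\frac1{\Phi(q)},\qquad
\Phi(q)=\log(1+q/\beta),\quad q>0.
\end{equation}

Now fix $N\ge2$ and $\bi=(i',i)$. For any pair $\bj=(j',j)$ with
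$1\le j<j'\le N$, write $z^\bj=(z^{j'}-z^j)/\sqrt2$. The change of coordinates
\begin{equation}\label{coord}
(z^1,\dots,z^N)\longmapsto(z^\bi,z^\perp),\qquad
z^\perp=\Bigl(\frac{z^{i'}+z^i}{\sqrt2},\,(z^k)_{k\ne i,i'}\Bigr),
\end{equation}
is orthogonal. The {\bf stochastic one-$\boldsymbol\delta$ motion}
$\ms Z_t=(Z^1_t,\dots,Z^N_t)$ is the process for which $Z^\bi=Z$ and $Z^\perp$
is an independent $(2N-2)$-dimensional Brownian motion. Its law from
$z_0\in\C^N$ is denoted by $\P_{z_0}$. (Our $\beta$ is the $\beta_\bi$ of
\cite{C1}.)

\subsection{Main results}
\begin{thm}[Chen {\cite[Theorem~1.1]{C1}}]\label{main}
The following hold for all initial conditions.

\smallskip\noindent{\rm(1$\cc$)} The law of $(Z_t,L_t)$ is given explicitly by
\eqref{joint}, and $\{Z_t\}$ is a Feller process with invariant distribution
$\frac{2\beta}\pi h(z)^2\d z$. The law of $\{\ms Z_t;t<T_0\}$ is given in terms
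of Wiener measure by \eqref{before}. The law of $\ms Z_t$ on $\{T_0\le t\}$ is
given in terms of Wiener measure and local time by \eqref{after}.

\smallskip\noindent{\rm(2$\cc$)} If $\{W'_t\}$ is an independent planar Brownian
motion, then $\{(Z_t,W'_t)\}$ is Harris recurrent.

\smallskip\noindent{\rm(3$\cc$)} For a $2N$-dimensional standard Brownian motion
$\{W^j_t\}_{1\le j\le N}$,
\begin{equation}\label{SDEN}
Z^j_t=z^j_0-\frac{\one_{j=i'}-\one_{j=i}}{\sqrt2}\int_0^t
\frac{\hK_1(\kappa|Z_s|)}{K_0(\kappa|Z_s|)}\,\frac{\d s}{\overline{Z_s}}+W^j_t,
\qquad 1\le j\le N,
\end{equation}
where the integral converges absolutely.
\end{thm}

We prove the detailed versions: Theorems~\ref{thm:SDE}, \ref{thm:law} and
\ref{thm:rec} below contain Theorems~4.1, 2.1 and 3.1 of \cite{C1}, respectively.
No result of \cite{C1,CBES} is used. In particular, the marginals of $\{Z_t\}$
are derived along the way. The auxiliary moment bounds of
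\cite[Section~4.1]{C1} and the general results of \cite[Section~5]{C1} are not
needed, and we do not reprove them.

The simplification comes from proving (3$\cc$) first and working with $v=1/h$.
Since $\frac12\Delta h=\beta h$ away from the origin, we have there
\begin{equation}\label{Av}
\nabla v=-vb,\qquad \ms Av=-\beta v,\qquad \ms A(v^2)=|\nabla v|^2-2\beta v^2 .
\end{equation}
The last identity makes $|\nabla v(Z_s)|^2$, and hence $1/|Z_s|$, integrable in
time. The error from cutting off a test function at the origin is $O(1/|z|)$, so
the SDE follows by dominated convergence. The second identity then gives a
Tanaka formula for $v(Z_t)$. Multiplying by a solution of the heat equation
cancels the drift and gives the formulas in (1$\cc$). For (2$\cc$), we observe
$W'$ only at the zeros of $Z$.

The devices themselves are classical. Regularization at the origin is the usual
way to treat Bessel processes \cite[Chapter~XI]{RY}. The process
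$\e^{\beta t}v(Z_t)$ belongs to Yor's class $(\Sigma)$, and the insertion of
$g(L_t)$ in Proposition~\ref{master} is the Az\'ema--Yor balayage argument; see
\cite[Section~VI.4]{RY} and \cite{Ni}. For last-passage formulas in that class,
see \cite{NN}.

\medskip\noindent{\bf Remainder of this paper.} Section~\ref{sec:SDE} treats the
SDEs and the Tanaka formula, Section~\ref{sec:law} the distributions, and
Section~\ref{sec:rec} the recurrence.

\medskip\noindent{\bf Frequently used notation.} We write
$P_t(z)=(2\pi t)^{-1}\e^{-|z|^2/(2t)}$ for the planar heat kernel, and also $P_t$
for its semigroup. The heat semigroup and Wiener measure on $\C^N$ are $\ms P_t$
and $\P^{(0)}_{z_0}$. Filtrations are the usual augmentations of the natural
ones. Finite constants $C$ may change from line to line.

\medskip\noindent{\bf Frequently used facts on $\boldsymbol{K_0}$ and
$\boldsymbol{K_1}$.} By \cite[(5.10.25) and p.~136]{Le},
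\begin{equation}\label{green}
h(z)=\pi\int_0^\infty\e^{-\beta s}P_s(z)\,\d s,
\end{equation}
$K_0(r)\sim\log(1/r)$ and $K_1(r)\sim1/r$ as $r\to0$, and both functions are
asymptotic to $\sqrt{\pi/(2r)}\,\e^{-r}$ as $r\to\infty$. In particular,
$|\nabla v(z)|\sim1/(|z|\log^2|z|)$ as $z\to0$, and
\begin{gather}
|b(z)|\le\frac{C(R)}{|z|},\qquad \frac1{|z|}\le C(R)|\nabla v(z)|^2
\qquad(0<|z|\le R),\label{near}\\
\lim_{|z|\to\infty}|b(z)|=\kappa,\qquad v(z)\le C(a)\e^{a|z|}\qquad(a>\kappa).
\label{far}
\end{gather}

\section{The singular SDEs and a Tanaka formula}\label{sec:SDE}
In this section we prove Theorem~\ref{main} (3$\cc$) in the following form. With
$e_1,\dots,e_N$ the standard basis of $\R^N$, put
$c_{\bj\bk}=\frac12(e_{j'}-e_j)\cdot(e_{k'}-e_k)$.

\begin{thm}\label{thm:SDE}
The following hold under $\P_{z_0}$ for every $z_0\in\C^N$.

\smallskip\noindent{\rm(1$\cc$)} For all $t$, $\int_0^t\d s/|Z_s|<\infty$. There
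is a planar standard Brownian motion $\{W_t\}$ such that
\begin{equation}\label{SDE}
Z_t=Z_0+\int_0^tb(Z_s)\,\d s+W_t .
\end{equation}
The process $\{W^j_t\}_{1\le j\le N}$ with coordinates
$(W_t,Z^\perp_t-Z^\perp_0)$ under \eqref{coord} is a $2N$-dimensional standard
Brownian motion, and \eqref{SDEN} holds.

\smallskip\noindent{\rm(2$\cc$)} For every pair $\bj$ and all $t$,
$\int_0^t\d s/|Z^\bj_s|<\infty$. The processes
$W^\bj=(W^{j'}-W^j)/\sqrt2$ and
$B^\bj_t=\int_0^t|Z^\bj_s|^{-1}Z^\bj_s\cdot\d W^\bj_s$ are standard Brownian
motions, and
\begin{align}
\d Z^\bj_t&=c_{\bj\bi}\,b(Z_t)\,\d t+\d W^\bj_t,\label{rel1}\\
\d|Z^\bj_t|^2&=2\bigl[1+c_{\bj\bi}Z^\bj_t\cdot b(Z_t)\bigr]\d t
+2|Z^\bj_t|\,\d B^\bj_t,\label{rel2}\\
\d|Z^\bj_t|&=\frac{1+2c_{\bj\bi}Z^\bj_t\cdot b(Z_t)}{2|Z^\bj_t|}\,\d t
+\d B^\bj_t.\label{rel3}
\end{align}
Here $Z^\bj_t\cdot b(Z_t)=-\Re(Z^\bj_t/Z_t)\,(\hK_1/K_0)(\kappa|Z_t|)$.

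\smallskip\noindent{\rm(3$\cc$)} Let $U^\bj$ and $V^\bj$ be the real and
imaginary parts of $W^\bj$. Then
\[
\langle U^\bj,U^\bk\rangle_t=\langle V^\bj,V^\bk\rangle_t=c_{\bj\bk}t,\qquad
\langle U^\bj,V^\bk\rangle_t=0,\qquad
\langle B^\bj,B^\bk\rangle_t=c_{\bj\bk}\int_0^t
\frac{Z^\bj_s\cdot Z^\bk_s}{|Z^\bj_s||Z^\bk_s|}\,\d s .
\]
\end{thm}

The next proposition is the tool for Section~\ref{sec:law}.

\begin{prop}\label{tanaka}
There is a continuous nondecreasing additive functional $\{L_t\}$ of $\{Z_t\}$,
with $\d L_t$ carried by $\{t;Z_t=0\}$, such that $Y_t=\e^{\beta t}v(Z_t)$
satisfies
\begin{equation}\label{dY}
\d Y_t=-Y_t\,b(Z_t)\cdot\d W_t+2\e^{\beta t}\,\d L_t .
\end{equation}
\end{prop}

From now on, $L$ denotes this functional. Lemma~\ref{times} will show that it is
the local time in \eqref{norm}.

\subsection{Passing through the origin}
Fix a convex $\psi\in C^2(\R)$ with $\psi=0$ on $(-\infty,1]$ and $\psi'=1$ on
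$[2,\infty)$, and put $\psi_n(a)=\psi(na)/n$. Then $0\le\psi_n'\le1$,
$0\le a-\psi_n(a)\le2/n$ for $a\ge0$, and $\psi_n''$ is a probability density on
$[1/n,2/n]$. For $R>|Z_0|$, let $\zeta_R=\inf\{t;|Z_t|\ge R\}$.

\begin{lem}\label{energy}
{\rm(1$\cc$)} If $f\in C^2(\C)$ is constant near $0$, then
$\{M^f_{t\wedge\zeta_R}\}$ is a martingale.

\smallskip\noindent{\rm(2$\cc$)} For all $z\in\C$ and $t>0$,
$\displaystyle\E_z\int_0^{t\wedge\zeta_R}
\bigl(|\nabla v(Z_s)|^2+|Z_s|^{-1}\bigr)\d s<\infty$.
\end{lem}

\begin{proof}
(1$\cc$) We may assume that $f$ is also constant near $\infty$, so that
$|M^f_t|\le C(1+t)$. Let $f$ be constant on $\{|z|\le\vep\}$, and define
\[
S_0=0,\qquad S_k'=\inf\{t\ge S_k;|Z_t|\ge\vep\},\qquad
S_{k+1}=\inf\{t\ge S_k';Z_t=0\}.
\]
The process $M^f$ is constant on $[S_k,S_k']$. By (D2) and the strong Markov
property at $S_k'$, $M^f_{t\wedge S_{k+1}}-M^f_{t\wedge S_k'}$ is a martingale.
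Hence so is $M^f_{t\wedge S_k}$. Path continuity gives $S_k\to\infty$, so $M^f$
is a martingale by bounded convergence.

(2$\cc$) The function $f=\psi_n(v^2)$ is $C^2$ and vanishes near $0$. By
convexity and \eqref{Av},
$\ms Af\ge\psi_n'(v^2)\,(|\nabla v|^2-2\beta v^2)$. Thus (1$\cc$) gives
\[
\E_z\int_0^{t\wedge\zeta_R}\psi_n'\bigl(v(Z_s)^2\bigr)|\nabla v(Z_s)|^2\,\d s
\le(1+2\beta t)\max_{|y|\le R}v(y)^2 .
\]
Let $n\to\infty$ by Fatou's lemma, and use \eqref{near} and (D3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SDE}]
(1$\cc$) The integrability follows from Lemma~\ref{energy}, as
$\zeta_R\to\infty$. Take a smooth $\chi$ that vanishes near $0$ and equals $1$ on
$\{|z|\ge1\}$. Given any $f\in C^2(\C)$, set
\[
f_n(z)=f(0)+\chi(nz)\bigl(f(z)-f(0)\bigr).
\]
On $\{|z|\le1/n\}$ we have $|f(z)-f(0)|\le C/n$, so that $|\nabla f_n|\le C$ and
$|\Delta f_n|\le Cn\le C/|z|$. Elsewhere $f_n=f$. By \eqref{near},
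\[
|\ms Af_n(z)|\le C/|z|\qquad\text{for }0<|z|\le R,\text{ uniformly in }n.
\]
Moreover, $f_n\to f$ uniformly and $\ms Af_n\to\ms Af$ pointwise. By
Lemma~\ref{energy} and dominated convergence, the martingales
$M^{f_n}_{t\wedge\zeta_R}$ converge in $L^1$ to $M^f_{t\wedge\zeta_R}$. So $M^f$
is a local martingale for every $f\in C^2(\C)$.

Define $W$ by \eqref{SDE}. Taking for $f$ the two real coordinates shows that
$W$ is a continuous local martingale. Taking their products and integrating by
parts shows, in view of (D3), that its covariation matrix is $t$ times the
identity. By L\'evy's theorem, $W$ is a Brownian motion. It is a functional of
$Z$, and so is independent of $Z^\perp$. Inverting the orthogonal map
\eqref{coord} gives the remaining claims.

(2$\cc$) and (3$\cc$) Equation \eqref{rel1} is a linear combination of the
equations \eqref{SDEN}. For $\bj\ne\bi$, we have $|c_{\bj\bi}|<1$, and
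$Z^\bj-c_{\bj\bi}Z$ is a nonzero multiple of a planar Brownian motion independent
of $Z$. Since
\[
\int_\C\frac{P_s(y-x)}{|y|}\,\d y\le s^{-1/2}
+\frac1{2\pi s}\int_{|y|\le\sqrt s}\frac{\d y}{|y|}=2s^{-1/2}
\qquad(x\in\C),
\]
conditioning on $Z$ gives $\E|Z^\bj_s|^{-1}\le Cs^{-1/2}$. Thus
$\int_0^t\d s/|Z^\bj_s|<\infty$ for every $\bj$. The covariations follow from the
definitions by bilinearity, and L\'evy's theorem applies to $W^\bj$ and $B^\bj$.
It\^o's formula gives \eqref{rel2}. For \eqref{rel3}, apply It\^o's formula to
$\varphi_\vep(z)=(|z|^2+\vep)^{1/2}$ and let $\vep\to0$. Dominated convergence,
ordinary and stochastic, applies because $|\nabla\varphi_\vep|\le1$ and
$0\le\frac12\Delta\varphi_\vep\le1/|z|$. For $z\ne0$, the limits of
$\nabla\varphi_\vep$ and $\frac12\Delta\varphi_\vep$ are $z/|z|$ and $1/(2|z|)$.
\end{proof}

\subsection{The reciprocal of the ground state}
\begin{proof}[Proof of Proposition~\ref{tanaka}]
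Write $v_s=v(Z_s)$. Since $\psi_n\circ v\in C^2(\C)$, \eqref{SDE} and \eqref{Av}
give
\[
\psi_n(v_t)=\psi_n(v_0)+\int_0^t\psi_n'(v_s)\nabla v(Z_s)\cdot\d W_s
-\beta\int_0^t\psi_n'(v_s)v_s\,\d s+2L^n_t,
\]
where $L^n_t=\frac14\int_0^t\psi_n''(v_s)|\nabla v(Z_s)|^2\d s$. By
Lemma~\ref{energy} (2$\cc$), every term other than $2L^n_t$ converges in
probability, uniformly on compact time intervals. Hence $L^n$ converges in the
same sense to a continuous nondecreasing process $L$, and
\begin{equation}\label{dv}
v_t=v_0+\int_0^t\nabla v(Z_s)\cdot\d W_s-\beta\int_0^tv_s\,\d s+2L_t .
\end{equation}
This is \eqref{dY}, because $\nabla v=-vb$. On a compact time interval
containing no zero of $Z$, $L^n$ is constant for all large $n$. So $\d L$ is
carried by the zeros.

It remains to check additivity. By \eqref{dv}, $\{v_t\}$ is a continuous
semimartingale. Its local times $\lambda^a_t$ satisfy the occupation times
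formula and can be chosen right-continuous in $a$ \cite[VI.1.6 and VI.1.7]{RY}.
Therefore $4L^n_t=\int\psi_n''(a)\lambda^a_t\,\d a\to\lambda^0_t$ for all $t$,
almost surely under every $\P_z$. Thus $L$ is the pathwise limit of the additive
functionals $L^n$, and is itself additive.
\end{proof}

\section{Explicit probability distributions}\label{sec:law}
This section proves Theorem~\ref{main} (1$\cc$). By \eqref{green}, we can define
probability measures on $\R_+$ by
\[
\nu_x(\d s)=\pi v(x)\e^{-\beta s}P_s(x)\,\d s\quad(x\ne0),\qquad\nu_0=\delta_0 .
\]
For $t,\ell>0$ and $x,y\in\C$, set
\begin{gather*}
\gamma_\ell(t)=\frac{\beta^\ell t^{\ell-1}\e^{-\beta t}}{\Gamma(\ell)},\qquad
u(t)=\int_0^\infty\gamma_\ell(t)\,\d\ell,\\
\mu(\d y)=\frac{2\beta}\pi h(y)^2\,\d y,\qquad
p^\circ_t(x,y)=\frac\pi{2\beta}\e^{-\beta t}v(x)P_t(x-y)v(y).
\end{gather*}
Functions of time are extended by zero to $(-\infty,0]$, and $*$ denotes
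convolution in time.

\begin{thm}\label{thm:law}
Let $t>0$ and $x\in\C$.

\smallskip\noindent{\rm(1$\cc$)} We have $\P_x(Z_t\in\d y)=p_t(x,y)\mu(\d y)$,
where
\begin{equation}\label{density}
p_t(x,y)=p^\circ_t(x,y)+\beta^{-1}(\nu_x*u*\nu_y)(t).
\end{equation}
This function is strictly positive, symmetric in $(x,y)$, and continuous on
$(0,\infty)\times\C^2$. The process $\{Z_t\}$ is Feller, and $\mu$ is a
reversible, hence invariant, probability measure.

\smallskip\noindent{\rm(2$\cc$)} The joint law of position and local time is
\begin{equation}\label{joint}
\P_x(Z_t\in\d y,\,L_t\in\d\ell)=\Bigl[p^\circ_t(x,y)\,\delta_0(\d\ell)
+\beta^{-1}(\nu_x*\gamma_\ell*\nu_y)(t)\,\d\ell\Bigr]\mu(\d y).
\end{equation}

\noindent{\rm(3$\cc$)} For Borel $H\ge0$,
$\E_x\int_0^tH(s)\,\d L_s=\int_0^tH(s)\,(\nu_x*u)(s)\,\d s$.

\smallskip\noindent{\rm(4$\cc$)} If $z_0^\bi\ne0$, then
\begin{equation}\label{before}
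\one_{\{t<T_0\}}\,\d\P_{z_0}
=\frac{\e^{-\beta t}h(Z_t)}{h(Z_0)}\,\d\P^{(0)}_{z_0}
\qquad\text{on }\sigma(\ms Z_s;s\le t).
\end{equation}
For all $z_0\in\C^N$ and Borel $F\ge0$,
\begin{equation}\label{after}
\E_{z_0}\Bigl[\frac{\e^{\beta t}F(\ms Z_t)}{2h(Z_t)};\,T_0\le t\Bigr]
=\E_{z_0}\int_0^t\e^{\beta s}\ms P_{t-s}F(\ms Z_s)\,\d L_s .
\end{equation}
\end{thm}

To compare with \cite[Theorem~2.1]{C1}, note that
$P_{2s}(\sqrt2x)=\frac12P_s(x)$ and that the function $\mathfrak s^\beta$ used
there is $\mathfrak s^\beta(t)=4\pi\e^{\beta t}u(t)$. The four cases of the
density there correspond to whether $\nu_x$ and $\nu_y$ equal $\delta_0$.

\subsection{A last-exit identity}
\begin{prop}\label{master}
For all $z_0\in\C^N$, $t>0$ and Borel $F,g\ge0$,
\begin{equation}\label{key}
\E_{z_0}\bigl[g(L_t)Y_tF(\ms Z_t)\bigr]=g(0)Y_0\,\ms P_tF(z_0)
+2\,\E_{z_0}\int_0^tg(L_s)\e^{\beta s}\ms P_{t-s}F(\ms Z_s)\,\d L_s .
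\end{equation}
\end{prop}

\begin{proof}
First let $F\in C_c^\infty(\C^N)$, and let $g$ be bounded and $C^1$. Put
$\phi_s=\ms P_{t-s}F(\ms Z_s)$ for $s\le t$, and let $D_s$ be the gradient of
$\ms P_{t-s}F$ in the coordinate $z^\bi$, evaluated at $\ms Z_s$. By the heat
equation and \eqref{SDE}, the drift of $\phi$ is $D_s\cdot b(Z_s)\,\d s$. By
\eqref{dY}, $\d\langle Y,\phi\rangle_s=-Y_sD_s\cdot b(Z_s)\,\d s$. These two
contributions cancel in $\d(Y_s\phi_s)$. Since also $Y_s\,\d L_s=0$, we find that
\[
g(L_s)Y_s\phi_s-2\int_0^sg(L_r)\e^{\beta r}\phi_r\,\d L_r,\qquad s\le t,
\]
is a local martingale. Its first term is bounded, because $v$ grows at most
exponentially while $\ms P_rF$ has Gaussian decay, uniformly in $r\le t$. Take
expectations along a localizing sequence. Bounded convergence for the first term
and monotone convergence for the second give \eqref{key}, with both sides finite.

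Each side of \eqref{key} is the integral of $F\otimes g$ against a measure on
$\C^N\times\R_+$. By the case just proved, the two measures are locally finite
and equal. The general case follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law} {\rm(4$\cc$)}]
Let $Z_0\ne0$, and let $\eta_n$ be the exit time of $Z$ from $\{1/n<|z|<n\}$. By
\eqref{dY}, $\{Y_{s\wedge\eta_n}/Y_0;s\le t\}$ is the stochastic exponential of
$-\int_0^{s\wedge\eta_n}b(Z_r)\cdot\d W_r$, and it is bounded. By Girsanov's
theorem, under the density $Y_{t\wedge\eta_n}/Y_0$ the process $\ms Z$ agrees
with a Brownian motion up to time $t\wedge\eta_n$. So for any functional
$\Psi\ge0$ of $\{\ms Z_s;s\le t\}$,
\[
\E_{z_0}[\Psi Y_t;t<\eta_n]=Y_0\,\E^{(0)}_{z_0}[\Psi;t<\eta_n].
\]
The events $\{t<\eta_n\}$ increase to $\{t<T_0\}$, which has Wiener measure one.
Hence
\begin{equation}\label{gir}
\E_{z_0}[\Psi Y_t;t<T_0]=Y_0\,\E^{(0)}_{z_0}[\Psi].
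\end{equation}
Replacing $\Psi$ by $\Psi/Y_t$ gives \eqref{before}. If $Z_0=0$, then
\eqref{gir} still holds, as both sides vanish. For bounded $F$, subtract
\eqref{gir} with $\Psi=F(\ms Z_t)$ from \eqref{key} with $g=1$. This gives
\eqref{after}, and monotone convergence removes the boundedness.
\end{proof}

\subsection{The local time and the joint law}
Let $\tau_\ell=\inf\{t;L_t>\ell\}$. We will use the change of variables
\begin{equation}\label{change}
\int_0^\infty H(s,L_s)\,\d L_s
=\int_0^\infty H(\tau_\ell,\ell)\one_{\{\tau_\ell<\infty\}}\,\d\ell,
\qquad H\ge0 .
\end{equation}

\begin{lem}\label{times}
Let $x\in\C$.

\smallskip\noindent{\rm(1$\cc$)} Under $\P_x$, $T_0$ has law $\nu_x$, and
$\P_x(Z_t=0)=0$ for every $t>0$.

\smallskip\noindent{\rm(2$\cc$)} Under $\P_x$, $\tau_0$ has law $\nu_x$, and
$\tau_\ell$ has density $\nu_x*\gamma_\ell$ for $\ell>0$. The functional $L$ is
the Markovian local time at $0$ normalized by \eqref{norm}.
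\end{lem}

\begin{proof}
(1$\cc$) By \eqref{green} and the semigroup property,
\begin{equation}\label{tail}
\e^{-\beta t}P_th(x)=\pi\int_t^\infty\e^{-\beta s}P_s(x)\,\d s .
\end{equation}
So for $x\ne0$, \eqref{before} gives
$\P_x(T_0>t)=v(x)\e^{-\beta t}P_th(x)=\nu_x((t,\infty))$. For $x=0$, all three
quantities vanish.

By (D3), $\P_0(Z_s=0)=0$ for almost every $s$. For $x\ne0$, $\nu_x$ has a
density, so the strong Markov property gives
$\P_x(Z_t=0)=\int_0^t\P_0(Z_{t-s}=0)\,\nu_x(\d s)=0$. For $x=0$, apply the Markov
property at a time $s\in(0,t)$ with $\P_0(Z_s=0)=0$.

(2$\cc$) Let $f\ge0$ be Borel. In \eqref{key}, take $F=(fh)(z^\bi)$ for
$z^\bi\ne0$ and $F=0$ otherwise. Since $Z_t\ne0$ almost surely and $\d L$ is
carried by the zeros of $Z$,
\begin{equation}\label{planar}
\E_x[f(Z_t)g(L_t)]=g(0)v(x)\e^{-\beta t}P_t(fh)(x)
+2\,\E_x\int_0^tg(L_s)\e^{-\beta(t-s)}P_{t-s}(fh)(0)\,\d L_s .
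\end{equation}
Choose $f=1$ and $g=\one_{[0,\ell]}$. By \eqref{tail},
$2\e^{-\beta t}P_th(0)$ equals $\Pi(t)=\int_t^\infty\e^{-\beta s}\d s/s$, so
\[
\P_x(\tau_\ell\ge t)=\P_x(T_0>t)
+\E_x\int_0^t\one_{\{L_s\le\ell\}}\Pi(t-s)\,\d L_s .
\]
Integrate against $q\e^{-qt}\d t$, using \eqref{change} and Frullani's integral
\[
\int_0^\infty q\e^{-qt}\Pi(t)\,\d t
=\int_0^\infty(1-\e^{-qs})\e^{-\beta s}\,\frac{\d s}s=\Phi(q).
\]
For $a(\ell)=\E_x[\e^{-q\tau_\ell}]$, the result is
$a(\ell)=\E_x[\e^{-qT_0}]-\Phi(q)\int_0^\ell a(m)\,\d m$. Therefore
\[
\E_x[\e^{-q\tau_\ell}]=\E_x[\e^{-qT_0}]\,\e^{-\ell\Phi(q)},\qquad\ell\ge0 .
\]
As $\e^{-\ell\Phi(q)}$ is the Laplace transform of $\gamma_\ell$, the stated laws
follow. Integrating over $\ell$ with $x=0$ gives \eqref{norm}. Finally,
$\P_x(\tau_0=0)=1$ exactly when $x=0$, so the support of $L$ is $\{0\}$. A
continuous additive functional whose support is a given point is unique up to a
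constant factor \cite[Theorem~V.3.13]{BG}. This identifies $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law} {\rm(2$\cc$)} and {\rm(3$\cc$)}]
By \eqref{change} and Lemma~\ref{times},
\[
\E_x\int_0^\infty H(s,L_s)\,\d L_s
=\int_0^\infty\!\!\int_0^\infty H(s,\ell)\,(\nu_x*\gamma_\ell)(s)\,\d s\,\d\ell .
\]
This contains (3$\cc$). Apply it to the last term of \eqref{planar}, and note
that
\[
v(x)\e^{-\beta t}P_t(x-y)h(y)\,\d y=p_t^\circ(x,y)\mu(\d y),\qquad
2\e^{-\beta r}P_r(y)h(y)\,\d r\,\d y=\beta^{-1}\nu_y(\d r)\mu(\d y).
\]
The result is \eqref{joint}.
\end{proof}

\subsection{Regularity of the density}
Both $u$ and the densities of the $\nu_x$ are singular near time $0$. The
standard device of multiplying a convolution by the time variable removes both
singularities.

\begin{proof}[Proof of Theorem~\ref{thm:law} {\rm(1$\cc$)}]
Integrating \eqref{joint} over $\ell$ gives \eqref{density}. The function $p_t$
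is symmetric, so $\mu$ is reversible. It is strictly positive because $u>0$ on
$(0,\infty)$ and every $\nu_x$ charges $[0,t/3]$. By \eqref{green},
\[
\int_\C h^2=\pi^2\int_0^\infty\!\!\int_0^\infty
\frac{\e^{-\beta(r+s)}}{2\pi(r+s)}\,\d r\,\d s=\frac\pi{2\beta},
\]
so $\mu$ is a probability measure.

\smallskip\noindent{\bf Step 1 (continuity).} The term $p^\circ$ is continuous.
For the other term, define, for $t>0$,
\[
\tilde u(t)=tu(t)=\e^{-\beta t}\int_0^\infty
\frac{(\beta t)^\ell}{\Gamma(\ell)}\,\d\ell,\qquad
k_x(t)=\tfrac12v(x)\e^{-\beta t-|x|^2/(2t)} .
\]
Then $t\,\nu_x(\d t)=k_x(t)\,\d t$, also for $x=0$. The function $\tilde u$ is
continuous on $\R$ by dominated convergence. The function $k_x(t)$ is continuous
on $\C\times\R$; at $x=0$, use $0\le k_x\le v(x)/2$. Since $u$ has the finite
Laplace transform $1/\Phi$, it is locally integrable, and so $w_x(t)=(k_x*u)(t)$
is continuous on $\C\times\R$ as well. The map $x\mapsto\nu_x$ is weakly
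continuous: use Scheff\'e's lemma at $x\ne0$, and at $x=0$ note that the mean of
$\nu_x$ is at most $v(x)/(2\beta)$.

Now write $t=r+(t-r-s)+s$ inside $t\iint u(t-r-s)\,\nu_x(\d r)\nu_y(\d s)$ to get
\begin{equation}\label{leibniz}
t\,(\nu_x*u*\nu_y)(t)
=(w_x*\nu_y)(t)+\bigl(\tilde u*(\nu_x*\nu_y)\bigr)(t)+(w_y*\nu_x)(t).
\end{equation}
Each term on the right has the form $\int_{\R_+}k(t-s)\,m(\d s)$, with $k$
continuous and zero on $(-\infty,0]$. Along a convergent sequence of points
$(t,x,y)$, the integrands converge uniformly on $\R_+$ to a bounded continuous
function, and the probability measures $m$ converge weakly. Hence
\eqref{leibniz} is continuous in $(t,x,y)$.

\smallskip\noindent{\bf Step 2 (Feller property).} By Step~1 and Scheff\'e's
lemma, $x\mapsto\E_xf(Z_t)$ is continuous for every bounded Borel $f$. By
\eqref{far}, $|b|\le C$ on $\{|z|\ge1\}$. Evaluating \eqref{SDE} at the first
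entrance into $\{|z|\le R\}$ gives, for $|x|>R\ge1$,
\[
\P_x(|Z_t|\le R)\le\P_x\Bigl(\sup_{s\le t}|W_s|\ge|x|-R-Ct\Bigr)
\xrightarrow[|x|\to\infty]{}0 .
\]
Thus the semigroup preserves $C_0(\C)$. Path continuity gives
$\E_xf(Z_t)\to f(x)$ as $t\to0$ for $f\in C_0(\C)$, which completes the proof.
\end{proof}

\section{Recurrence}\label{sec:rec}
We turn to Theorem~\ref{main} (2$\cc$). Let $\{W'_t\}$ be a planar Brownian
motion independent of $\{Z_t\}$, and let $\P_{x,w}$ denote the law of the pair
started from $(x,w)$. Put $\mathbf m(\d y,\d y')=\mu(\d y)\,\d y'$.

\begin{thm}\label{thm:rec}
Let $(x,w)\in\C^2$, $\beta_0,\varsigma>0$ and $\sigma\ge0$.

\smallskip\noindent{\rm(1$\cc$)} The process $\{(Z_t,W'_t)\}$ is Feller, and it
has a strictly positive, jointly continuous, symmetric transition density with
respect to $\mathbf m$. It is Harris recurrent: for every Borel set $A$ with
$\mathbf m(A)>0$,
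\[
\int_0^\infty\one_A(Z_t,W'_t)\,\d t=\infty\qquad\P_{x,w}\text{-a.s.}
\]

\noindent{\rm(2$\cc$)} $\P_{x,w}$-almost surely,
$\int_0^\infty K_0(\sqrt{2\beta_0}\,|\varsigma W'_t|)\,\d L_t=\infty$.

\smallskip\noindent{\rm(3$\cc$)} For $0<q_0<2$, there is $C<\infty$ such that
\[
J(t):=\E_{x,w}\biggl[\biggl(
\frac{K_0(\sqrt{2\beta_0}\,|\sigma Z_t+\varsigma W'_t|)}{K_0(\kappa|Z_t|)}
\biggr)^{q_0}\biggr]\le Ct^{-1/2},\qquad t>0 .
\]
In particular, $\int_0^\infty q\e^{-qt}J(t)\,\d t\to0$ as $q\searrow0$.
\end{thm}

Part (3$\cc$) is slightly stronger than its counterpart in \cite{C1}, which
asserts a finite limit superior for $1<q_0<1+1/\sqrt2$.

\subsection{Returns along the zero set}
We use two textbook results. The first is the Chung--Fuchs theorem \cite{CF} in
continuous time: a planar L\'evy process with mean zero and finite variance
almost surely spends infinite time in each disc centered at its starting point
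\cite[Theorem~35.4 and Section~37]{Sa}. The second is L\'evy's Borel--Cantelli
lemma: if $A_n\in\ms G_{n+1}$ for a filtration $\{\ms G_n\}$, then almost surely
on $\{\sum_n\P(A_n\mid\ms G_n)=\infty\}$, infinitely many $A_n$ occur
\cite[Corollary~7.20]{Ka}.

\begin{proof}[Proof of Theorem~\ref{thm:rec} {\rm(1$\cc$)} and {\rm(2$\cc$)}]
The transition density is $p_t(x,y)P_t(w-y')$, so the first sentence of (1$\cc$)
follows from Theorem~\ref{thm:law} (1$\cc$).

The $\tau_\ell$ are finite stopping times with $Z_{\tau_\ell}=0$. By the strong
Markov property, the additivity of $L$ and Lemma~\ref{times},
$\{\tau_\ell-\tau_0\}$ is a subordinator with marginals $\gamma_\ell$. It is
independent of $W'$, as is $\tau_0$. Hence $\xi_\ell=W'_{\tau_\ell}-W'_{\tau_0}$
is a planar L\'evy process with mean zero and $\E|\xi_\ell|^2=2\ell/\beta$. By
\eqref{change} and the Chung--Fuchs theorem,
\begin{equation}\label{returns}
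\int_0^\infty\one_{\{|W'_t-W'_{\tau_0}|<1\}}\,\d L_t
=\int_0^\infty\one_{\{|\xi_\ell|<1\}}\,\d\ell=\infty\qquad\text{a.s.}
\end{equation}
Since $K_0$ is positive and decreasing, (2$\cc$) follows.

Now let $\mathbf m(A)>0$, and fix an integer $R\ge1$. The function
$w'\mapsto\E_{0,w'}\int_0^1\one_A(Z_t,W'_t)\,\d t$ is strictly positive, and it
is lower semicontinuous by Fatou's lemma. So it is at least some $c>0$ on
$\{|w'|\le R\}$. Put $S_0=0$ and
\begin{gather*}
S_{n+1}=\inf\{t\ge S_n+1;\,Z_t=0,\ |W'_t|\le R\},\\
A_n=\Bigl\{S_n<\infty,\ \int_{S_n}^{S_n+1}\one_A(Z_t,W'_t)\,\d t\ge c/2\Bigr\}
\in\ms F_{S_{n+1}},
\end{gather*}
where $\{\ms F_t\}$ is the filtration of the pair. For $n\ge1$, on
$\{S_n<\infty\}$, the last integral lies in $[0,1]$ and has conditional mean at
least $c$ given $\ms F_{S_n}$. Thus $\P(A_n\mid\ms F_{S_n})\ge c/2$ there. By
\eqref{returns}, all the $S_n$ are almost surely finite on
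$\{|W'_{\tau_0}|+1\le R\}$. On this event, therefore, infinitely many $A_n$
occur, and the total time spent in $A$ is infinite. Let $R\to\infty$.
\end{proof}

\subsection{The integrated bound}
\begin{proof}[Proof of Theorem~\ref{thm:rec} {\rm(3$\cc$)}]
Every positive power of $K_0(|\cdot|)$ is integrable on $\C$, and
$\|P_t\|_{L^2}=(4\pi t)^{-1/2}$. Conditioning on $Z_t$ and applying the
Cauchy--Schwarz inequality to the integral over $W'_t$ gives
\[
J(t)\le Ct^{-1/2}\,\E_x[v(Z_t)^{q_0}].
\]
To bound the last expectation, we use a Lyapunov function. Choose
$a\in(q_0\kappa,2\kappa)$ and put $V(z)=\exp(a\sqrt{1+|z|^2})$. By \eqref{far},
$v^{q_0}\le CV$. Since $b\cdot\nabla V\le0$, the ratio $\ms AV/V$ is bounded
above. By \eqref{far} again, it tends to $a^2/2-a\kappa<0$ at infinity. Hence
$\ms AV\le C-\vep V$ for some $\vep>0$. It\^o's formula for
$\e^{\vep t}V(Z_t)$, localization and Fatou's lemma give
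$\E_xV(Z_t)\le V(x)+C/\vep$ for all $t$. This proves the bound on $J$, and so
$\int_0^\infty q\e^{-qt}J(t)\,\d t\le C\sqrt q$.
\end{proof}

\end{document}
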